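\documentclass[pre,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{The conformal Ward identity at all orders of the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivative expansion of the functional renormalization group preserves scale invariance at a fixed point but breaks special conformal invariance. For the Ising universality class, this breaking has been known only numerically, at orders $\partial^2$ and $\partial^4$. We derive an exact linear equation for it, valid at every order and in every dimension, whose source also governs the regulator dependence of the critical exponents. We solve this equation at order $\epsilon^2$ in $d=4-\epsilon$ and at zero field. This gives the leading constraint of the thermal operator in closed form, at every order $\partial^{2N}$ and for a general smooth regulator. For the Wetterich regulator at large $N$, $\eta$ is stationary at the amplitude $\alpha\simeq1+\frac45(\frac23)^N$, where the breaking decays as $(\frac23)^N/N$. The breaking vanishes at $\alpha\simeq1+\frac65(\frac23)^N$, together with the leading errors on $\nu$ and $\omega$. For the exponential regulator, the principles of minimal sensitivity and of maximal conformality have the common limit $\alpha=1/e$. In that case, however, the breaking grows factorially at every fixed amplitude, and so does the optimized error on $\eta$.
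\end{abstract}

\maketitle

\section{Introduction}

At a continuous phase transition the long-distance physics is scale invariant. In many systems, the Ising model among them, it is also conformally invariant \cite{Polyakov,DTW}. The functional renormalization group (FRG) \cite{Wetterich,Morris94,Dupuis} determines critical properties from scale invariance alone, by solving a fixed-point equation. The special conformal Ward identities \cite{DTW,Rosten} are therefore an independent test of any approximation made in solving it.

The standard approximation is the derivative expansion (DE), in which the effective action is restricted to terms with at most $2N$ derivatives. For the three-dimensional Ising model it has been carried out up to $O(\partial^6)$ \cite{Balog19,DePolsi26}. Its predictions depend on the regulator, and in particular on its amplitude $\alpha$. The principle of minimal sensitivity (PMS) \cite{Stevenson,Canet} fixes $\alpha$ by making an exponent stationary. The principle of maximal conformality (PMC) \cite{Balog20} fixes it by minimizing the violation of a conformal constraint.

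The first such constraint was studied at $O(\partial^4)$ in \cite{Balog20}. With a source for composite operators, a constraint called $\mathcal C^{(1,1)}_1$ appears already at $O(\partial^2)$ \cite{Delamotte24}. Iba\~nez, Tissier and De Polsi \cite{ITD} recently followed it from $O(\partial^2)$ to $O(\partial^4)$ in $d=3$. They found numerically that near the optimal $\alpha$ the violation drops by a factor of about four, and that the PMS and PMC values of $\alpha$ are close. They took this as evidence that the DE converges to a conformal theory and that the two principles are equivalent. Two orders cannot decide either point.

The large-order behavior of the DE has been studied for other quantities. For the Wetterich regulator with $\alpha=1$, the DE of the two-loop beta function converges \cite{MorrisTighe}, its slowest contribution having ratio $2/3$ \cite{Morris26}. Morris \cite{Morris26} showed that the DE of higher vertices nevertheless diverges, and that singularities of the regulated propagator at complex momenta produce factorial growth. These analyses concern the flow equation with a fixed regulator. In practice $\alpha$ is retuned at each order, and its limit has been estimated heuristically in \cite{DPW}.

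In this work we treat the conformal constraint analytically at all orders, with $\alpha$ allowed to depend on the order. We first derive a nonperturbative equation for the violation, Eq.~\eqref{eq:master}. We then solve it at order $\epsilon^2$, the first order at which the violation appears, Eq.~\eqref{eq:fN}. This solution concerns the operator associated with $\nu$ at zero field, which is where the PMC was imposed in \cite{Balog20,Delamotte24} and in one of the two criteria of \cite{ITD}. In this setting we decide whether the violation tends to zero, and we locate the PMS and PMC values at large order, for both regulators used in \cite{ITD}.

Section~\ref{sec:FRG} sets up the DE and its loop expansion. Section~\ref{sec:Ward} derives the equation for the violation. Section~\ref{sec:res} contains its solution and the large-order analysis, and Sec.~\ref{sec:concl} the conclusions. Asymptotic estimates are collected in the Appendix.

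\section{Functional Renormalization Group and Derivative Expansion at Arbitrary Order}\label{sec:FRG}

We use dimensionless variables and consider the effective average action $\Gamma[\varphi,K]$ to first order in the source $K$ of an even scalar operator of dimension $D_\cO$. The field has dimension $D_\varphi=(d-2+\eta)/2$. For a symmetric kernel $A$ and a functional $H$, we define
\begin{equation}
\cG=(\Gamma^{(2)}+R)^{-1},\qquad F(A)=\tfrac12\Tr(A\cG),\qquad
L_AH=-\tfrac12\Tr\big(A\cG H^{(2)}\cG\big),
\end{equation}
where the superscript denotes two derivatives with respect to $\varphi$. Thus $L_AH$ is the variation of $F(A)$ when $\Gamma$ varies by $H$. The Wetterich equation is $\partial_t\Gamma=\cV_0\Gamma+F(\dot R)$, with $\dot R(x)=(2d-2D_\varphi+x\cdot\partial)R(x)$ and
\begin{equation}
\cV_0=\int_x\Big[(x\cdot\partial+D_\varphi)\varphi\,\frac{\delta}{\delta\varphi}
+(x\cdot\partial+d-D_\cO)K\,\frac{\delta}{\delta K}\Big].
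\end{equation}
The regulator is a smooth nonnegative function of $s=q^2$ with $R(0)>0$, which decays at least exponentially together with its derivatives. The exponential and Wetterich regulators are
\begin{equation}
R_E(s)=\alpha\,e^{-s},\qquad R_W(s)=\frac{\alpha\,s}{e^s-1}.
\end{equation}

It is convenient to describe the DE by a projector. The \emph{weight} of a local term is its number of derivatives minus its number of explicit factors of $x$. It is unchanged by integration by parts. Let $P$ delete all terms of weight larger than $2N$, with $N\ge1$. The fixed point at $O(\partial^{2N})$ satisfies
\begin{equation}\label{eq:FP}
P\Gamma=\Gamma,\qquad \cV_0\Gamma+PF(\dot R)=0,
\end{equation}
and its stability operator is $\cL=\cV_0+PL_{\dot R}$. For $N=2$ this is the ansatz of \cite{ITD}. All identities are understood vertex by vertex in a uniform field. We assume that the truncated propagator is regular on the support of $R$, as is needed for Eq.~\eqref{eq:FP} to be defined.\footnote{Equation~\eqref{eq:FP} is the ``full'' DE. The ``strict'' version also truncates products of vertices \cite{DePolsi26}. The two coincide at the order considered in Sec.~\ref{sec:res}, where at most one vertex in a loop depends on momenta.}

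In $d=4-\epsilon$, Eq.~\eqref{eq:FP} is solved as a formal series around
\begin{equation}\label{eq:tree}
\Gamma_0=\int_x\Big[\tfrac12(\partial\varphi)^2+\frac{g}{4!}\varphi^4+\tfrac12K\varphi^2\Big],\qquad g=O(\epsilon).
\end{equation}
This also normalizes the operator associated with $\nu=1/(d-D_\cO)$. As a functional of $\sqrt g\,\varphi$, $g\Gamma$ is of order one and each loop costs a factor $g$. On a monomial with $n$ fields and weight $p$, the eigenvalue of $\cV_0$ at $\epsilon=0$ is
\begin{equation}\label{eq:eig}
n+p-4\quad\text{(without $K$)},\qquad n+p-2\quad\text{(linear in $K$)}.
\end{equation}
Apart from total derivatives, it vanishes only on the three terms of $\Gamma_0$. Their equations determine $\eta=O(g^2)$, $g$ and $D_\cO$. With $\hat g=g/16\pi^2$, the last two read
\begin{equation}\label{eq:marg}
-\epsilon+2\eta+3\hat g+\dots=0,\qquad D_\cO=2D_\varphi+\hat g+\dots,
\end{equation}
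so that $\hat g=\epsilon/3+O(\epsilon^2)$ for all $N$. Every other coefficient is obtained by dividing its loop term by the eigenvalue \eqref{eq:eig}. The one-loop term of the truncated fixed point is therefore $P\Gamma_1$, where
\begin{equation}\label{eq:G1}
\Gamma_1=\tfrac12\Tr\ln(1+GM),\qquad G=\frac1{s+R(s)},\qquad M=K+\tfrac12g\varphi^2
\end{equation}
is the exact one-loop term, with its marginal parts subtracted.

\section{Conformal Ward Identities and Their Violation within the Derivative Expansion}\label{sec:Ward}

For a conformal Killing vector $\xi$, let $\ell_\xi=\xi\cdot\partial+D_\varphi(\partial\cdot\xi)/d$. Let $\cV_\xi$ generate $\delta\varphi=\ell_\xi\varphi$ together with the analogous variation of $K$, in which $d-D_\cO$ replaces $D_\varphi$. Kernels transform into $A_\xi=-\ell_\xi^TA-A\ell_\xi$. The dilatation $\xi=x$ is labeled by $0$, and the special conformal transformation $\xi=2(b\cdot x)x-x^2b$ by $b$. One has
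\begin{equation}\label{eq:algebra}
R_0=\dot R,\qquad R_b(x,y)=b\cdot(x+y)\,\dot R(x-y),\qquad
(R_b)_0-(\dot R)_b=R_b,\qquad [\cV_0,\cV_b]=-\cV_b .
\end{equation}
The modified special conformal Ward identity is $\cV_b\Gamma+F(R_b)=0$ \cite{DTW,Rosten,Delamotte24}. Its violation at $O(\partial^{2N})$ is
\begin{equation}\label{eq:Sigma}
\Sigma=\cV_b\Gamma+PF(R_b)=\int_xK\,S(\rho)\,\varphi\,b\cdot\partial\varphi+\dots,\qquad\rho=\varphi^2/2 .
\end{equation}
The vertices of $\Sigma$ are the conformal constraints. In particular, $S(\rho)$ is the violation of $\mathcal C^{(1,1)}_1$, up to conventional normalization factors.

We now show that every solution of Eq.~\eqref{eq:FP}, for any $N$ and $d$, satisfies
\begin{equation}\label{eq:master}
(\cL+1)\,\Sigma=\Omega(\dot R,R_b),\qquad
\Omega(A,B)\equiv P\big[L_APF(B)-L_BPF(A)\big].
\end{equation}
Differentiating $\cV_\xi\Gamma$ twice gives $\cV_\xi\cG^{-1}=(\cV_\xi\Gamma)^{(2)}+(\cG^{-1})_\xi-R_\xi$. Hence, for any $\Gamma$,
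\begin{equation}\label{eq:cov}
\cV_\xi F(A)=L_A\cV_\xi\Gamma+\tfrac12\Tr(A\cG R_\xi\cG)-F(A_\xi).
\end{equation}
We subtract this identity for $(\xi,A)=(b,\dot R)$ from the one for $(0,R_b)$. The traces cancel, and Eq.~\eqref{eq:algebra} gives
\begin{equation}
\cV_0F(R_b)-\cV_bF(\dot R)=L_{R_b}\cV_0\Gamma-L_{\dot R}\cV_b\Gamma-F(R_b).
\end{equation}
Now we apply $P$. It commutes with $\cV_0$, which preserves the weight. It also commutes with $\cV_b$ on scalar functionals, because these have even weights and $\cV_b$ lowers the weight by one. By Eqs.~\eqref{eq:FP} and \eqref{eq:Sigma}, the left side becomes $\cV_0\Sigma-[\cV_0,\cV_b]\Gamma=\cV_0\Sigma+\cV_b\Gamma$. The right side becomes $\Omega(\dot R,R_b)-PL_{\dot R}\Sigma-PF(R_b)$. This proves Eq.~\eqref{eq:master}.

For a constant $\xi$, Eq.~\eqref{eq:cov} and the conformal algebra give $\cV_\xi\Sigma=-2\,b\cdot\xi\,[\cV_0\Gamma+PF(\dot R)]=0$. Thus $\Sigma$ is translation invariant, as anticipated in Eq.~\eqref{eq:Sigma}.

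The same form $\Omega$ controls the sensitivity to the regulator. We vary Eq.~\eqref{eq:FP} under $R\to R+\delta R$, using $\delta\dot R=(\delta R)_0-2\,\delta D_\varphi R$, and eliminate $F((\delta R)_0)$ with Eq.~\eqref{eq:cov}. The result is
\begin{equation}\label{eq:sens}
\cL\big[\delta\Gamma-PF(\delta R)\big]
+\delta D_\varphi\Big[\int_x\varphi\frac{\delta\Gamma}{\delta\varphi}-2PF(R)\Big]
-\delta D_\cO\int_xK\frac{\delta\Gamma}{\delta K}=-\Omega(\dot R,\delta R).
\end{equation}
When the right side vanishes, this is solved with $\delta D_\varphi=\delta D_\cO=0$. The PMS and the PMC thus probe one antisymmetric form, in the two directions $\partial_\alpha R$ and $R_b$.

Without truncation $\Omega=0$, because $L_AF(B)$ is symmetric in $A$ and $B$. Equation~\eqref{eq:master} then reduces to the eigenvalue condition used in \cite{DTW} to prove conformal invariance. The form $\Omega$ expresses the loss of integrability of truncated flows discussed in \cite{Pawlowski}, and commutator terms of a similar kind occur for background Ward identities \cite{Labus}. The first bracket in Eq.~\eqref{eq:sens} is, up to a field rescaling, the ``defect'' minimized in \cite{Bonanno}.

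\section{Results}\label{sec:res}

From now on we compute coefficients of $\epsilon^2$, so that all integrals are four-dimensional and the limit $N\to\infty$ is taken after expanding in $\epsilon$. For a separation $w$ we write $z=w^2/4$. The angular average of $\cos(q\cdot w)$ is $j(sz)$, where $j(t)=J_1(2\sqrt t)/\sqrt t$, and $\int_q f(q^2)e^{iq\cdot w}=(16\pi^2)^{-1}\int_0^\infty ds\,s f(s)j(sz)$. In terms of $C(s)=sG(s)$ we define
\begin{equation}\label{eq:functions}
\begin{aligned}
h(z)&=-\int_0^\infty\! ds\,sC''j(sz)=\int_0^\infty\! ds\,C'J_0(2\sqrt{sz}),&\qquad
\chi(z)&=-\int_0^\infty\! ds\,CC''j(sz),\\
\lambda(z)&=\int_0^\infty\! ds\,sG^2j(sz),&
\kappa(z)&=2\int_0^\infty\! ds\,CC'j(sz).
\end{aligned}
\end{equation}
In momentum space, $\partial_q^2G=4C''$ and $\dot G\equiv-G\dot RG=-2C'$. In position space, with $\Lambda=G*G$ and $\dot\Lambda=2\,G*\dot G$, this gives
\begin{equation}\label{eq:dict}
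G=\frac{h}{16\pi^2z},\qquad \dot G=\frac{h'}{8\pi^2},\qquad
\Lambda=\frac{\lambda}{16\pi^2},\qquad\dot\Lambda=-\frac{\kappa}{8\pi^2},\qquad d^4w=16\pi^2z\,dz .
\end{equation}
Finally, $T_n$ denotes the Taylor polynomial of degree $2n$ in $w$, that is, of degree $n$ in $z$.

\subsection{The $\mathcal C^{(1,1)}_1$ constraint at every order of the DE}

At $O(\partial^{2N})$ and for any regulator, the violation at zero field is
\begin{equation}\label{eq:fN}
S(0)=\frac{\epsilon^2}{9}f_N+O(\epsilon^3),\qquad
f_N=\int_0^\infty\! dz\,\Big[2h\chi\,(T_Nh-h)'+h^2\,(T_N\chi-\chi)'\Big].
\end{equation}

To derive this, we first note that $\Omega$ is a two-loop quantity, so that at leading order it is evaluated with $\Gamma=\Gamma_0$. By Eq.~\eqref{eq:eig}, $\cV_0+1$ vanishes at $\epsilon=0$ only on $\int\varphi\,b\cdot\partial\varphi$ and $\int b\cdot\partial K$, which are total derivatives. The remaining part $PL_{\dot R}$ of $\cL$ costs one more loop. Hence $\Sigma=(\cV_0+1)^{-1}\Omega$ at leading order.

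Let $\delta_A$ denote the variation under $R\to R+A$. For $\Gamma=\Gamma_0$, $F(B)$ depends on the fields only through $M$, and $\delta^2F(B)/\delta M(x)\delta M(y)=-\frac12\delta_B[\cG(x,y)^2]$. The chain rule gives
\begin{equation}\label{eq:twoloop}
L_APF(B)=g\int_x\frac{\delta F(A)}{\delta M(x)}\,\frac{\delta PF(B)}{\delta M(x)}
-\frac{g^2}{4}\int_{x,y}\varphi(x)\varphi(y)\,\delta_A\cG(x,y)\;P\,\delta_B\big[\cG(x,y)^2\big].
\end{equation}
Here $P$ replaces a kernel by its expansion in derivatives of delta functions, up to weight $2N$. Equivalently, it replaces the function integrated against that kernel by a Taylor polynomial.

The first term of Eq.~\eqref{eq:twoloop} drops out of $\Omega$. Indeed, $F(\dot R)$ has weights $0,2,\dots$ and $F(R_b)$ has weights $-1,1,\dots$. In a product of weight at most $2N-1$ both factors have weight at most $2N$. The inner $P$ is then inactive, and the term is symmetric in $A$ and $B$.

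To extract the $K\varphi\varphi$ vertex of the second term, we take for $K$ a delta function at the origin. We replace $\varphi(x)\varphi(y)$ by a symmetric homogeneous polynomial $\cP(x,y)$ of degree $2k-1$, with $1\le k\le N$, which selects the weight $2k-1$. With $w=x-y$, one has $\cG(x,y)=G(w)-G(x)G(y)$ to first order in $K$, and the second term becomes
\begin{equation}\label{eq:Kterm}
\frac{g^2}{2}\int_{x,y}\cP\,\Big\{\delta_AG(w)\;P\delta_B\big[G(x)G(y)G(w)\big]
+\tfrac12\,\delta_A\big[G(x)G(y)\big]\;P\delta_B\big[G(w)^2\big]\Big\}.
\end{equation}
The kernel $R_b$ is the anticommutator of $b\cdot x$ and $\dot R$, and $[x,G]$ commutes with $G$ and $\dot R$. Therefore
\begin{equation}
\delta_{R_b}G(w)=b\cdot(x+y)\,\dot G(w),\qquad
\delta_{R_b}\big[G(x)G(y)\big]=b\cdot(x+y)\,\delta_{\dot R}\big[G(x)G(y)\big]-\Theta,
\end{equation}
where $\Theta=b\cdot y\,\dot G(x)G(y)+b\cdot x\,G(x)\dot G(y)$.

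In the first term of Eq.~\eqref{eq:Kterm}, $P$ replaces the outer factor $\dot G(w)$ by $T_{N-k}\dot G$, for both orderings of $A$ and $B$. In the second term it applies $T_N$ to the function of $w$ that multiplies $\delta_{\dot R}[G^2]=2G\dot G$. All contributions proportional to $b\cdot(x+y)$ thus cancel in the antisymmetrization, and only $\Theta$ remains. Since $\cV_0+1$ equals $2k$ on this vertex, we obtain
\begin{equation}\label{eq:general}
2k\,\Sigma[\cP]=g^2\int_wG\,\big[\dot G\;T_NQ-Q\;T_{N-k}\dot G\big],\qquad
Q(w)=\int_x\cP(x,y)\,b\cdot y\;\dot G(x)G(y)\Big|_{y=x-w}.
\end{equation}
This formula gives all the constraints of the vertex $\Gamma^{(2,1)}$ at zero field.

For $\mathcal C_1^{(1,1)}$ we take $k=1$ and $\cP=b\cdot(x+y)$, and sum over four orthonormal vectors $b$. The left side of Eq.~\eqref{eq:general} becomes $8S(0)$, and $Q=\dot G*(x^2G)-(x_\mu\dot G)*(x_\mu G)$. In momentum space,
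\begin{equation}
Q=-\dot G\,\partial_q^2G+\partial_q\dot G\cdot\partial_qG=8C''(C'-sG')=8\,GC'' ,
\end{equation}
so that $Q(w)=-\chi/2\pi^2$. Equation~\eqref{eq:dict} then gives
\begin{equation}
S(0)=2\hat g^2\int_0^\infty dz\,h\,\big[\chi\,(T_Nh)'-h'\,T_N\chi\big].
\end{equation}
Integrating the second term of Eq.~\eqref{eq:fN} by parts shows that this equals $\hat g^2f_N$, as claimed.

\subsection{Truncation errors of the critical exponents}

To compare the PMC with the PMS we need the errors on the exponents in the same notation. They come from the usual two-loop graphs, whose DE was studied in \cite{MorrisTighe,Morris26}. Up to $O(\epsilon^3)$,
\begin{equation}\label{eq:errors}
\eta_N-\eta=\frac{\epsilon^2}{54}X_N,\qquad
\frac1{\nu_N}-\frac1\nu=\frac{\epsilon^2}{9}\Big(Y_N-\frac{X_N}{18}\Big),\qquad
\omega_N-\omega=\frac{\epsilon^2}{9}\Big(6Y_N+\frac{X_N}{3}\Big),
\end{equation}
where
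\begin{equation}\label{eq:XY}
X_N=-3\int_0^\infty\! dz\,h^2(T_Nh-h)',\qquad
Y_N=\int_0^\infty\! dz\,\Big[2h\lambda\,(T_{N+1}h-h)'-\frac{h^2}{z}(T_N\kappa-\kappa)\Big].
\end{equation}

Indeed, at two loops the truncated and exact fixed-point equations differ by $L_{\dot R}(P-1)\Gamma_1$. We decompose this as in Eq.~\eqref{eq:twoloop}. The first term has weight larger than $2N$, and the second is $-\frac14g^2\int\varphi\varphi\,\delta_{\dot R}\cG\,(P-1)[\cG^2]$. Its marginal part is the integral of
\begin{equation}
\frac{g^2}{32}(\partial\varphi)^2\!\int_ww^2G^2(T_{N-1}-1)\dot G
+\frac{g^2}{2}M\varphi^2\!\int_w\Big[G\Lambda\,(T_N-1)\dot G+\tfrac12G^2(T_N-1)\dot\Lambda\Big],
\end{equation}
which equals $-\frac1{12}\hat g^2X_N(\partial\varphi)^2+\frac12\hat g^2Y_NM\varphi^2$. The three marginal equations therefore change according to
\begin{equation}
\delta\eta=\tfrac16\hat g^2X_N,\qquad 2\,\delta\eta+3\,\delta\hat g+6\hat g^2Y_N=0,\qquad
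\delta D_\cO=\delta\eta+\delta\hat g+\hat g^2Y_N .
\end{equation}
This gives the first two of Eqs.~\eqref{eq:errors}. The third follows from $\omega=\epsilon+\beta_2\epsilon^2/9$, since the two-loop coefficient $\beta_2$ of the beta function changes by $6Y_N+X_N/3$.

The error on $\eta$ has a definite sign whenever $C'\ge0$, which holds for $R_E$ and $R_W$. One has $h'=-\int ds\,sC'j(sz)$. Since $j$ is an average of cosines, and the Taylor remainders of the cosine alternate in sign,
\begin{equation}\label{eq:sign}
r_N\equiv(-1)^N(T_Nh-h)'\ge0,\qquad (-1)^{N+1}X_N=3\int_0^\infty dz\,h^2r_N>0 .
\end{equation}
Successive orders thus bracket the exact $\eta$ for every $\alpha$. (A bracketing property of the leading large-order terms was found in \cite{Morris26}.) The minimum of $\eta_N$ for odd $N$, and its maximum for even $N$, is the best value available in a family of regulators.

\subsection{Wetterich regulator: geometric restoration of conformal invariance}

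For $R_W$, set $\alpha=1+\gamma\,(2/3)^N$. We show that, uniformly for $\gamma$ in any bounded complex disk,
\begin{align}
f_N&=\frac{(-1)^N}{N}\Big(\frac23\Big)^N\Big[\frac65-\gamma+O(1/N)\Big],\label{eq:Wf}\\
Y_N&=-\frac{4(-1)^N}{N^2}\Big(\frac23\Big)^N\Big[\frac65-\gamma+O(1/N)\Big],\label{eq:WY}\\
(-1)^{N+1}X_N&=2^{-N}+\Big(\frac49\Big)^N\Big(\frac32\gamma^2-\frac{12}5\gamma\Big)+O\big((10/27)^N\big).\label{eq:WX}
\end{align}
The three functions are analytic in $\gamma$, so these estimates can be differentiated. For large $N$, in any fixed interval of $\gamma$ that contains $4/5$ and $6/5$ in its interior, they have the following consequences.

(i) The exponent $\eta_N$ has exactly one stationary point, and the violation there tends to zero geometrically:
\begin{equation}
\alpha_{\rm PMS}=1+\Big[\frac45+o(1)\Big]\Big(\frac23\Big)^N,\qquad
f_N(\alpha_{\rm PMS})=\frac{(-1)^N}{N}\Big(\frac23\Big)^N\Big[\frac25+o(1)\Big].
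\end{equation}

(ii) The violation has exactly one zero, exponentially close to the PMS value:
\begin{equation}
\alpha_{\rm PMC}=1+\Big[\frac65+O(1/N)\Big]\Big(\frac23\Big)^N .
\end{equation}

(iii) The violation measures the error on the other exponents. At leading order $1/\nu_N-1/\nu\simeq-4S(0)/N$ and $\omega_N-\omega\simeq-24S(0)/N$. Both errors are smaller by a further factor $1/N$ at $\alpha_{\rm PMC}$. Neither exponent is stationary in the interval, so here the PMC finds an optimum that the PMS for $\nu$ or $\omega$ misses.

To prove Eqs.~\eqref{eq:Wf}--\eqref{eq:WX}, we expand $1-C=\alpha/(e^s+\alpha-1)=\sum_{n\ge1}c_ne^{-ns}$, where $c_n=\alpha(1-\alpha)^{n-1}$. Then $G=\sum_nc_n\int_0^ndt\,e^{-ts}$. Using $\int ds\,s\,e^{-ts}j(sz)=t^{-2}e^{-z/t}$, we find
\begin{equation}\label{eq:sums}
h=\sum_nc_ne^{-z/n},\qquad
\chi=\sum_{n,l}c_nc_l\,n^2\!\int_{1/(n+l)}^{1/n}\!d\tau\,e^{-\tau z},\qquad
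\lambda=\sum_{n,l}c_nc_l\int_0^n\!dt\int_0^l\!dt'\,\frac{e^{-z/(t+t')}}{(t+t')^2}.
\end{equation}
The function $\kappa$ is obtained from $\chi$ by replacing $n^2$ with $2n$. The remaining integrals are
\begin{equation}\label{eq:I}
\int_0^\infty\! dz\,e^{-\mu z}\big[(T_N-1)e^{-\tau z}\big]'=\frac{\tau}{\mu+\tau}\Big(-\frac\tau\mu\Big)^N,\qquad
\int_0^\infty\!\frac{dz}{z}\,e^{-\mu z}\big|(T_N-1)e^{-\tau z}\big|\le\Big(\frac\tau\mu\Big)^{N+1}.
\end{equation}
The exponential on which $T_N$ acts always has $\tau\le1$.

Consider a term of the resulting sums that carries the factor $(1-\alpha)^p$. In the integrals weighted by $h\chi$ or $h\lambda$, let $n'$ be the index in the factor $h$. Then $\mu\ge1/(n+l)+1/n'\ge4/(p+3)$. In the integrals weighted by $h^2$ one has likewise $\mu\ge4/(p+2)$. Up to $|\gamma|^p$ times a polynomial in $p$, the terms of order $p$ are therefore bounded by
\begin{equation}\label{eq:rates}
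\Big[\Big(\frac23\Big)^p\,\frac{p+3}{4}\Big]^N\qquad\text{and}\qquad
\Big[\Big(\frac23\Big)^p\,\frac{p+2}{4}\Big]^N,
\end{equation}
respectively.

In $f_N$ and $Y_N$, the second bound shows that the $h^2$ integrals are $O(2^{-N})$. The first shows that all terms with $p\ge2$ sum to $O((5/9)^N)$. The terms with $p=1$ are $O(2^{-N})$, except for the one with $n'=2$. Up to $O((5/9)^N)$, we are left with
\begin{equation}
f_N=2(-1)^N\!\int_{1/2}^1\!d\tau\,\Phi_N(\tau),\qquad
Y_N=2(-1)^{N+1}\!\int_{1/2}^1\!d\tau\,\Big(2-\frac1\tau\Big)\Phi_{N+1}(\tau),
\end{equation}
where
\begin{equation}
\Phi_N(\tau)=\frac{(1+\tau)^{-N}}{2+\tau}-(\alpha-1)\,\frac{(\frac12+\tau)^{-N}}{\frac32+\tau}.
\end{equation}
In $Y_N$ we set $\tau=1/(t+t')$ and dropped the region $\tau>1$, which is $O(2^{-N})$. Expanding at the endpoint $\tau=1/2$ gives Eqs.~\eqref{eq:Wf} and \eqref{eq:WY}.

In $X_N$, the terms with $p\ge3$ sum to $O((10/27)^N)$. Among the others, those with $\tau=1$ and indices $(1,1)$, $(1,2)$ or $(2,1)$, and $(2,2)$ in $h^2$ contribute $2^{-N}$, $-\frac{12}5(\alpha-1)(2/3)^N$ and $\frac32(\alpha-1)^2$ to $(-1)^{N+1}X_N$. All the rest, including the corrections from the overall factor $\alpha^3$, is $O(3^{-N})$. This proves Eq.~\eqref{eq:WX}.

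At $\alpha=1$ only the terms with $p=0$ are present, and for every $N$
\begin{equation}
f_N=(-1)^N\int_{1/2}^1\frac{d\tau}{2+\tau}\Big[\frac{2}{(1+\tau)^N}+\tau\Big(\frac\tau2\Big)^N\Big].
\end{equation}
The violation then decreases strictly in magnitude at each order, starting from $f_1=\frac5{16}-2\ln\frac43$ and $f_2=\frac{23}{32}-2\ln\frac43$.

The other constraints contained in Eq.~\eqref{eq:general} are also restored at $\alpha=1$. A Gaussian integration gives $Q=\int_0^1dt\,\pi_t(w)e^{-z/(1+t)}$, where $\pi_t$ is a polynomial of fixed degree with bounded coefficients. We write the bracket in Eq.~\eqref{eq:general} as $\dot G(T_N-1)Q-Q(T_{N-k}-1)\dot G$ and use $|(T_n-1)e^{-\tau z}|\le z^{n+1}/(n+1)!$ for $\tau\le1$. Up to powers of $z$, $G\dot G$ decays as $e^{-2z}$ and $GQ$ as $e^{-3z/2}$. Hence $\Sigma[\cP]=O(N^c(2/3)^N)$ for each fixed $\cP$, with $c$ depending on $\cP$. For $k=2$ this covers the constraints $\mathcal C^{(1,1)}_2$, $\mathcal C^{(2,1)}_1$ and $\mathcal C^{(2,1)}_2$ of \cite{ITD} at $\rho=0$.

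\subsection{Exponential regulator: a common limit for the PMS and the PMC}

For $R_E$, and for $R_W$ with $\alpha\ne1$, the propagator $G$ has poles at complex momenta. Such poles are known to cause factorial growth in the DE \cite{Morris26}. To know whether this growth cancels in the conformal constraint, and how it depends on $\alpha$, we need its coefficient.

Write the poles as $s=-m^2$ with $\re m>0$. Let $a(\alpha)$ be the smallest value of $\re m$. It is reached at one real pole or at one conjugate pair, and these poles are simple except for $R_E$ at $\alpha=1/e$. Let $\cZ$ be the residue of $G$ there and set $\zeta=\re(\cZ/m)/a$. We show in the Appendix that
\begin{equation}\label{eq:asym}
f_N=Nt_N\Big[\frac\zeta3+o(1)\Big],\qquad X_N=-t_N\,[3+o(1)],\qquad Y_N=-t_N\,[\zeta+o(1)],
\end{equation}
where
\begin{equation}\label{eq:tN}
t_N\simeq(-1)^N\,c(\alpha)\,N^{\mp1/2}\,\frac{N!}{(4a^2)^N},\qquad c(\alpha)>0 .
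\end{equation}
The upper sign is for $R_E$ and the lower one for $R_W$. The estimates are uniform on compact sets that avoid $\alpha=1/e$ for $R_E$ and $\alpha=1$ for $R_W$. The derivatives with respect to $\alpha$ obey Eq.~\eqref{eq:asym} with $t_N$ replaced by $-2N(a'/a)\,t_N$.

For $R_E$ the poles solve $m^2=\alpha e^{m^2}$, and $\cZ=1/(1-m^2)$. For $\alpha<1/e$ the dominant pole is real. Then $a^2=m^2$ increases from $0$ to $1$ with $\alpha$, and $\zeta=1/[m^2(1-m^2)]\ge4$. For $\alpha>1/e$ the dominant pair is $m^2=u\pm iv$, with $0<v<\pi$ and
\begin{equation}\label{eq:poles}
u=v\cot v,\qquad \alpha=\frac{v\,e^{-u}}{\sin v},\qquad a^2=\frac v2\cot\frac v2,\qquad
\zeta=\frac{\sin v}{v}\;\frac{1-u+v\tan(v/2)}{(1-u)^2+v^2}.
\end{equation}
Here $\alpha$ increases and $a$ decreases with $v$. Thus $a$ has a unique maximum, $a=1$ at $\alpha=1/e$, and $a'\ne0$ elsewhere. Since $u<1$, $\zeta$ is always positive. For $\alpha\le5$ one has $v<2$ and $1-u<2$. The numerator of the last fraction is then at least half its denominator, so $\zeta\ge\sin v/(2v)>1/6$.

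At $\alpha=1/e$ two poles merge. We show in the Appendix that $|f_N|$ and $|X_N|$ then equal $N!/4^N$ up to powers of $N$, and that $|Y_N|$ is no larger, again up to such powers. Let $I\subset(0,5]$ be a compact interval with $1/e$ in its interior. We obtain three conclusions.

(i) \emph{The violation diverges factorially for every fixed $\alpha>0$.} This follows from $\zeta>0$ and from the estimate at $1/e$. For $\alpha\ne1/e$ the ratio of successive orders is $|f_{N+1}/f_N|\simeq N/4a^2$.

(ii) \emph{The PMS and the PMC have the same limit.} Every minimizer of $|f_N|$ on $I$ tends to $1/e$. Each of $\eta_N$, $\nu_N$ and $\omega_N$ has stationary points in $I$ for large $N$, and all of them tend to $1/e$.

To see this, remove from $I$ any neighborhood of $1/e$. On the rest, $a$ stays below a constant smaller than one, so $|f_N|$ is exponentially larger than at $1/e$. This proves the statement on the PMC. By Eqs.~\eqref{eq:errors} and \eqref{eq:asym}, the errors on $\eta$, $1/\nu$ and $\omega$ are proportional to $-3t_N$, $-(\zeta-\frac16)t_N$ and $-(6\zeta+1)t_N$. None of these coefficients vanishes and $a'\neq0$, so the derivatives do not vanish on this set for large $N$. At the two ends of $I$ each error has the same sign and is much larger than at $1/e$. It therefore has an extremum inside $I$.

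(iii) \emph{Optimizing $\alpha$ does not restore convergence.} The lower bound \eqref{eq:lower}, which is uniform near $1/e$, combines with the preceding estimates to give
\begin{equation}\label{eq:best}
\min_{\alpha\in I}|X_N|=N^{O(1)}\,\frac{N!}{4^N}.
\end{equation}
A factor $1/4$ per order, as argued for in \cite{Balog19} and observed in \cite{ITD}, does appear at the optimal amplitude. It is accompanied by $N!$.

Equation~\eqref{eq:asym} also reveals a spurious solution of the PMC for $R_W$. For $\alpha>1$ the dominant poles are $m^2=-\ln(\alpha-1)\pm i\pi$, with $\cZ=\alpha/[(1-\alpha)m^2]$. Hence $\zeta$ is proportional to $\re m^{-3}$, and it changes sign at $\alpha_0=1+e^{-\pi/\sqrt3}\approx1.16$. For large $N$, $f_N$ therefore has a zero that tends to $\alpha_0$, while $X_N$ diverges there. The vanishing of one constraint at $\rho=0$ does not by itself guarantee accurate exponents.

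Table~\ref{tab} compares our limits with published values in $d=3$. These decrease with the order and are still above the limits at $O(\partial^6)$. The comparison is only indicative, since our limits are derived near $d=4$.

\begin{table}[h]
\caption{PMS amplitudes for $\eta$. The first three columns are the $d=3$ values of \cite{DePolsi26} for the full DE. The fourth is the large-order estimate of \cite{DPW}, evaluated from the formula quoted in \cite{Bonanno}. The last is the limit derived here at order $\epsilon^2$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $O(\partial^2)$ & $O(\partial^4)$ & $O(\partial^6)$ & Estimate & This work\\
\colrule
$R_E$ & 1.28 & 0.79 & 0.58 & 0.41 & $1/e\approx0.37$\\
$R_W$ & 2.06 & 1.41 & 1.15 & 0.93 & $1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{sec:concl}

We have shown that the violation of conformal invariance in the DE obeys a linear equation, whose source also controls the regulator dependence of the exponents. Solving it at order $\epsilon^2$ extends the comparison of two orders made in \cite{ITD} to all orders.

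Whether the violation tends to zero depends on the regulator. For the Wetterich regulator it does, along the PMS values of $\eta$ that we located, with asymptotic ratio $2/3$. For the exponential regulator it diverges at every fixed amplitude. The improvement seen between the first two orders therefore does not imply convergence. The proximity of the PMS and the PMC, on the other hand, becomes exact at large order: both tend to $1/e$ for $R_E$, and they have solutions differing by $\frac25(2/3)^N$ for $R_W$. Near the latter solutions the violation gives the leading errors on $\nu$ and $\omega$.

Only Eqs.~\eqref{eq:master} and \eqref{eq:sens} are nonperturbative and apply directly in $d=3$. The other results concern the coefficient of $\epsilon^2$, at zero field, for the operator associated with $\nu$. They do not cover the integrated PMC criterion of \cite{ITD} or the constraints of the operator associated with $\omega$. In view of the divergences found in \cite{Morris26} for higher vertices and at three loops, the convergence for $R_W$ should not be expected to hold uniformly in $\rho$ or at all orders in $\epsilon$.

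\appendix
\section{Large-order estimates}

\emph{Taylor coefficients.} Write $h=\sum_n(-1)^nh_nz^n$, and similarly for $\chi$ and $\kappa$. Equation~\eqref{eq:functions} gives
\begin{equation}
h_n=\frac{1}{n!\,(n-1)!}\int_0^\infty ds\,s^{n-1}(1-C),\qquad n\ge1 .
\end{equation}
At large $s$, $1-C\simeq\alpha e^{-s}/s$ for $R_E$ and $1-C\simeq\alpha e^{-s}$ for $R_W$. Hence $h_n\simeq\alpha/(n\,n!)$ and $h_n\simeq\alpha/n!$, respectively, and $\partial_\alpha\ln h_n=O(1)$. Since $|CC''|$ and $|CC'|$ are bounded by a constant times $1-C$, both $\chi_n$ and $\kappa_n$ are $O(h_{n+1})=O(h_n/n)$. The same holds for their derivatives in $\alpha$.

\emph{Large distances.} From here on $w$ denotes the modulus of the separation. We use
\begin{equation}
\int_qf(q^2)e^{iq\cdot w}=\frac1{8\pi^2w}\int_{\mathbb R+i0}dq\,q^2f(q^2)H^{(1)}_1(qw)
\end{equation}
for $f=C''$, $GC''$ and $G^2$. In any horizontal strip these functions have finitely many poles and decay at least as $q^{-4}$. We can therefore move the contour to $\im q=a_1>a$, with a remainder $O(e^{-a_1w})$. This representation can be differentiated in $\alpha$. A pole $(s+m^2)^{-n}$ contributes
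\begin{equation}\label{eq:pole}
\frac{(-\partial_{m^2})^{n-1}G_m}{(n-1)!}=\frac{(w/2m)^{n-1}}{(n-1)!}\,G_m\,[1+O(1/w)],\qquad
G_m=\frac{mK_1(mw)}{4\pi^2w}.
\end{equation}
Near a simple pole of $G$, one has $G^2\simeq\cZ^2/(s+m^2)^2$ and $-GC''\simeq2m^2\cZ^2/(s+m^2)^4$. Its contributions are thus, with relative errors $O(1/w)$,
\begin{equation}\label{eq:tails}
h^{(m)}\simeq\cZ\sqrt{\frac{\pi mw}{2}}\,e^{-mw},\qquad
\chi^{(m)}\simeq\frac{\cZ w}{6m}\,h^{(m)},\qquad
\lambda^{(m)}\simeq\frac{2\cZ}{mw}\,h^{(m)} .
\end{equation}

\emph{Moments.} We insert Eq.~\eqref{eq:tails} and use $\int_0^\infty dw\,w^ke^{-\mu w}=k!/\mu^{k+1}$. For a conjugate pair, the terms with $\mu=2m$ or $2\bar m$ are exponentially smaller than the cross term with $\mu=2a$, because $|m|>a$. The $O(1/w)$ corrections, bounded in absolute value, are smaller by a factor $1/N$. With $B_N=\int_0^\infty dz\,h^2z^{N-1}$ we get
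\begin{equation}
B_N\simeq c_1(\alpha)\frac{(2N)!}{(16a^2)^N},\qquad
\int_0^\infty\! dz\,h\chi z^{N-1}=NB_N\Big[\frac\zeta6+o(1)\Big],\qquad
\int_0^\infty\! dz\,h\lambda z^{N}=NB_N\Big[\frac\zeta2+o(1)\Big],
\end{equation}
with $c_1>0$. We set $t_N=(-1)^NNh_NB_N$, which obeys Eq.~\eqref{eq:tN} by Stirling's formula. Equations~\eqref{eq:fN} and \eqref{eq:XY} give $X_N-X_{N-1}=-3t_N$ and
\begin{equation}\label{eq:incr}
\begin{aligned}
f_N-f_{N-1}&=(-1)^NN\Big[2h_N\int_0^\infty\! dz\,h\chi z^{N-1}+\chi_NB_N\Big]=Nt_N\Big[\frac\zeta3+o(1)\Big],\\
Y_N-Y_{N-1}&=(-1)^{N+1}\Big[2(N+1)h_{N+1}\int_0^\infty\! dz\,h\lambda z^N+\kappa_NB_N\Big]=-t_N[\zeta+o(1)].
\end{aligned}
\end{equation}
Since $t_{N-1}/t_N=O(1/N)$, each sum of increments is dominated by its last term. This proves Eq.~\eqref{eq:asym}. A derivative in $\alpha$ acting on $e^{-2aw}$ inserts $-2a'w$, whose mean value in these integrals is $-2Na'/a$ at leading order. Its action on the other factors is smaller by $1/N$, and the oscillating terms remain negligible. This proves the statement on derivatives.

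\emph{Dominant poles.} For $R_W$ all poles have the same $\re m^2=-\ln|1-\alpha|$, so the dominant ones are those with the smallest $|\im m^2|$. For $R_E$, a root $m^2=u+iv$ has $|m^2|=\alpha e^u$, so that $(\re m)^2=(\alpha e^u+u)/2$ increases with $u$. The imaginary part of the equation excludes $\pi\le|v|\le2\pi$. The roots with $|v|<\pi$ are two real ones for $\alpha<1/e$, and the pair \eqref{eq:poles} for $\alpha>1/e$. Let $u_0$ be their smallest real part. If $u_0>0$, then $\alpha e^{u_0}\le\pi/2$, so any root with $|v|>2\pi$ has $u>u_0$. If $u_0\le0$, the same conclusion holds because $v^2=\alpha^2e^{2u}-u^2$ increases with $u$ for $u\le0$.

\emph{The point $\alpha=1/e$.} Here $G\simeq2/(s+1)^2$ and $-GC''\simeq24/(s+1)^6$ near $s=-1$. Equation~\eqref{eq:pole} gives $h\simeq\sqrt{\pi/2}\,w^{3/2}e^{-w}$, $\chi\simeq w^2h/40$ and $\lambda\simeq h/3$. The exact expressions for the increments in Eq.~\eqref{eq:incr}, and $X_N-X_{N-1}=-3t_N$, then give the growth $N!/4^N$ up to powers of $N$ stated in the text.

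\emph{A uniform lower bound near $\alpha=1/e$.} Let $m_1$ and $m_2$ be the two merging poles, with $\re m_1\le1$. All other poles have $(\re m)^2>\pi$. Therefore, uniformly in a small neighborhood of $1/e$,
\begin{equation}
(-\partial^2+m_2^2)\,G(w)=\frac{m_2^2-m_1^2}{1-m_1^2}\,G_{m_1}(w)+O(e^{-3w/2}),
\end{equation}
and the prefactor tends to $2$ as $\alpha\to1/e$. We integrate this against $\psi(w-N)\,e^{iw\im m_1}$, where $\psi\ge0$ is a fixed smooth bump supported in $[0,1]$. The result is at least a constant times $e^{-N}$ in modulus. Integrating by parts and using the Cauchy--Schwarz inequality gives $\int_{N<w<N+1}dz\,h^2\ge N^{-c}e^{-2N}$ for some constant $c$.

By Eq.~\eqref{eq:sign}, $r_N+r_{N-1}=Nh_Nz^{N-1}$ and all $r_n$ are nonnegative. Hence
\begin{equation}
r_N\ge Nh_Nz^{N-1}-(N-1)h_{N-1}z^{N-2}\ge\tfrac12Nh_Nz^{N-1}
\end{equation}
for $z\ge N^2/4$ and large $N$. Restricting the integral in Eq.~\eqref{eq:sign} to $N<w<N+1$, we conclude that
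\begin{equation}\label{eq:lower}
|X_N|\ge\frac32\,Nh_N\Big(\frac{N^2}{4}\Big)^{N-1}N^{-c}e^{-2N}\ge N^{-c'}\,\frac{N!}{4^N}.
\end{equation}

\end{document}
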